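\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\qpol}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\carr}{\mathtt{R}}
\newcommand{\ccyc}{\mathtt{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Calabi-Yau cancellation algebras]{A short proof that Calabi-Yau
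cancellation algebras come from quiver polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt showed that a positively graded cancellation algebra with the CY-3
property is the Jacobi algebra of a weighted quiver polyhedron, that is, of a
dimer model on an orientable orbifold. We give a short and self-contained
proof. The Calabi-Yau property is used once, to compare the minimal bimodule
resolution with its dual. This produces a central element, and the
cancellation law shows that its factorizations into arrows are the faces of
the polyhedron. No Serre duality, Yoneda products or existence theorems for
superpotentials are needed. We also give a short deduction of the fact that
toric CY-3 orders come from dimer models on a torus.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A dimer model can be described as a quiver on a compact oriented surface whose
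faces are bounded by oriented cycles. Each arrow borders two faces, and the
Jacobi algebra identifies the two paths that complete the arrow to a face.
By work of Broomhead \cite{broomhead}, Mozgovoy and Reineke \cite{MR} and
Davison \cite{davison}, consistent dimer models give $3$-dimensional
Calabi-Yau algebras.

In \cite{B} Raf Bocklandt proved a converse, in which the faces are allowed to
contain orbifold points.
\begin{theorem}[=Theorem \ref{main}]
A connected, positively graded cancellation algebra with the CY-3 property is
the Jacobi algebra of a positively graded weighted quiver polyhedron.
\end{theorem}

The only proof we know of is the original one \cite[Theorem 7.1]{B}. It first
constructs a superpotential by adapting \cite[Theorem 3.1]{Bgraded}. This
takes Serre duality for modules, an auxiliary finite dimensional quotient
algebra, a calculation of Yoneda products, and the graded symmetry of the
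Serre pairing from Van den Bergh's appendix to \cite{Bgraded}. The manifold
condition then comes from a count of third syzygies, and the orientation from
following the coefficients of the superpotential from face to face.

In this paper we will replace these steps by two lemmas. The first one reduces
the self-duality of the bimodule resolution modulo the arrows. It gives a
central element $\ell$, and for every arrow $a$ a relation $r_a$ whose degree
completes $a$ to $\ell$. The second one is a one-line cancellation: a relation
can occur inside $\ell$ only as $ar_a$ or as $r_aa$. The cyclic symmetry of
the superpotential, the two faces along each arrow and the manifold condition
are all read off from this statement. Apart from basic homological algebra,
the only outside ingredient is the exact sequence \eqref{standard}, which
holds for every path algebra with relations.

Several ideas are borrowed. The grading of the resolution by the category, and
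the use of cancellation to match arrows with relations, come from \cite{B}.
The element $\ell$ also appears there, as a consequence of the polyhedron.
Comparing a minimal resolution with its dual goes back to Artin and Schelter
\cite{AS}, and was carried out for quivers with weighted arrows by Reyes and
Rogalski \cite[Proposition 8.2]{RR}. Formula \eqref{dual} is the last
differential in the self-dual complexes of \cite{Bgraded,GB}. For group
gradings on $m$-Koszul regular algebras, Buzaglo and Rogalski
\cite[Section 2]{BR} show that the superpotential is homogeneous because it
spans a graded line, and relate its degree to the Nakayama automorphism. This
is close to the way we obtain $\ell$. Rotating the factorizations of a central
element is a familiar device in Garside theory \cite{garside}. General
existence theorems for superpotentials can be found in
\cite{Bgraded,segal,VdB}, but we will not use them.

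Sections \ref{prelim}, \ref{sectionca} and \ref{polyhedron} recall the
definitions and set up the minimal resolution. Section \ref{sectionmain}
contains the proof of the theorem. In section \ref{toric} we deduce the result
of \cite{B} on toric orders, without the Galois covers and three-dimensional
manifolds that are used there. Section \ref{examples} illustrates the steps of
the proof with examples.

\section{Preliminaries}\label{prelim}

\subsection{Path algebras with relations}
We follow the conventions of \cite{B}. Let $Q$ be a finite quiver with
vertices $Q_0$, arrows $Q_1$ and head and tail maps $h,t$. Paths are written
$p=a_1\cdots a_k$ with $t(a_j)=h(a_{j+1})$. We put $|p|=k$ and call $a_1$ the
first arrow of $p$. The vertices are the trivial paths, and they span a
subalgebra $S\subset\C Q$. The arrows generate an ideal $\cJ$.

We consider algebras $A=\C Q/\cI$ with $\cI\subset\cJ^2$. Such an algebra is
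\emph{connected} if $Q$ is, and \emph{positively graded} if $\cI$ is
homogeneous for some \emph{charge} $\carr:Q_1\to\R_{>0}$.

A \emph{cycle} is a nontrivial cyclic path up to rotation, and it is
\emph{primitive} if it is not a proper power. We set
\[
\partial_a(a_1\cdots a_k)=\sum_{j:\,a_j=a}a_{j+1}\cdots a_ka_1\cdots a_{j-1}.
\]
The \emph{Jacobi algebra} of a linear combination $W$ of cycles is
$\C Q/\langle\partial_aW:a\in Q_1\rangle$.

\subsection{Calabi-Yau algebras}
The dual of a bimodule $M$ is $M^\vee=\Hom_{A-A}(M,A\otimes A)$, where the
homomorphisms are taken for the outer structure on $A\otimes A$. It is a
bimodule through the inner structure $y*(u\otimes v)*z=uz\otimes yv$.

\begin{definition}
The algebra $A$ is \emph{CY-3} if $P^\vee[3]\cong P$ for some projective
bimodule resolution $P$ of $A$.
\end{definition}

Any two projective resolutions are homotopy equivalent, and hence so are their
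duals. So if $A$ is CY-3, \emph{every} projective bimodule resolution $(P,d)$
admits a homotopy equivalence
\begin{equation}\label{phi}
\phi:P_k^\vee\to P_{3-k},\qquad d\phi=\phi d^\vee,
\end{equation}
where $d^\vee f=fd$ and the signs of the shift have been absorbed in $\phi$.
This is all we will use. We do not assume that $\phi$ respects any grading.

\section{Cancellation algebras}\label{sectionca}

\subsection{Definition}
Suppose that $\cI$ is generated by differences of paths with the same head and
tail. The paths modulo $\cI$ are then the morphisms of a category $\cC$ with
objects $Q_0$, and these morphisms form a basis of $A$.

\begin{definition}
We call $A$ a \emph{cancellation algebra} if in $\cC$ each of the equations
$xy=xz$ and $yx=zx$ implies $y=z$.
\end{definition}

The \emph{degree} of a path will be the morphism it represents. This makes
$\C Q$ and $\cI$ graded by the morphisms of $\cC$, with
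\begin{equation}\label{Ix}
\cI_x=\Span\{p-q: p,q\text{ paths of degree }x\}.
\end{equation}
Because $\cI\subset\cJ^2$, an arrow is the only path of its degree. From now
on the words degree and homogeneous refer to this grading.

\subsection{Bimodule resolutions}\label{resolutions}
Let $A$ be a positively graded cancellation algebra. A bimodule over $A$ or
$\C Q$ is \emph{$\cC$-graded} if $M=\bigoplus_xM_x$ with
$M_x\subset h(x)Mt(x)$ and $yM_xz\subset M_{yxz}$. We write
$\m M=\cJ M+M\cJ$. A $\cC$-graded $S$-bimodule $U$ gives a $\cC$-graded
projective bimodule
\[
F_U=A\otimes_SU\otimes_SA=[U]\oplus\m F_U,
\qquad\text{where }[u]=1\otimes u\otimes1.
\]
If $U$ is a graded complement of $\m M$ in $M$, then $U$ generates $M$. This
follows by induction on the charge, as only finitely many morphisms have
charge below a given bound. For an $A$-bimodule $M$ we get a surjection
$F_U\to M$ whose kernel is graded and lies in $\m F_U$.

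We start from the standard exact sequence (see \cite{BK})
\begin{equation}\label{standard}
0\to\cI/\cI^2\xrightarrow{\Delta}F_{\C Q_1}\xrightarrow{d}F_S\to A\to0,
\qquad d[a]=a[t(a)]-[h(a)]a,
\end{equation}
in which $\Delta$ is induced by
$a_1\cdots a_k\mapsto\sum_ja_1\cdots a_{j-1}[a_j]a_{j+1}\cdots a_k$.
(It expresses that $\Tor_1^{\C Q}(A,A)=\cI/\cI^2$.) Choose a graded complement
$U_2$ of $\m\cI$ in $\cI$. It generates the ideal $\cI$, and it is also a
complement for $\cI/\cI^2$, so it gives a surjection
$\pi:F_{U_2}\to\cI/\cI^2$ as above. Continuing with $\Ker\pi$ and the
subsequent kernels we obtain the \emph{minimal resolution}
\[
P_k=F_{U_k},\qquad U_0=S,\quad U_1=\C Q_1,\qquad dP_{k+1}\subset\m P_k.
\]
Its differentials preserve degrees.

The dual complex is minimal too: $d^\vee P_k^\vee\subset\m P_{k+1}^\vee$.
Indeed, for $f\in P_k^\vee$ the map $fd$ takes values in
\[
\sum_a (Aa\otimes A+A\otimes aA)
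=\sum_a\big((A\otimes A)*a+a*(A\otimes A)\big).
\]
As $P_{k+1}$ is projective, we can write $fd=\sum_a(g_aa+ag'_a)$ with
$g_a,g'_a\in P_{k+1}^\vee$.

Finally, $P_0^\vee\cong\bigoplus_iAi\otimes iA$ and
$P_1^\vee\cong\bigoplus_aAt(a)\otimes h(a)A$. Their generators are the maps
$i^*:[i]\mapsto i\otimes i$ and $a^*:[a]\mapsto h(a)\otimes t(a)$, which vanish
on the other vertices and arrows. Evaluation on each $[a]$ shows that
\begin{equation}\label{dual}
d^\vee i^*=\sum_{t(a)=i}a^*a-\sum_{h(a)=i}aa^*.
\end{equation}

\section{Quiver polyhedra}\label{polyhedron}

A \emph{corner} of a cycle at the vertex $i$ is a place where the cycle passes
through $i$. If this happens between the consecutive arrows $ba$, we say that
the corner is incident with the tail of $b$ and with the head of $a$.

\begin{definition}[\cite{B}]
A \emph{weighted quiver polyhedron} $\qpol$ consists of a strongly connected
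quiver $Q$, a set of cycles $Q_2=Q_2^+\sqcup Q_2^-$ called faces, and weights
$\ccyc:Q_2\to\N_{>0}$ with $\ccyc_c|c|>2$, subject to two conditions.
\begin{itemize}
\item[PO] {\bf Orientability.} For either sign, each arrow has exactly one
occurrence in the cycles of $Q_2^\pm$.
\item[PM] {\bf Manifold condition.} At each vertex, the corners of the faces
and the ends of the arrows form a connected incidence graph.
\end{itemize}
It is \emph{positively graded} by a charge $\carr$ if $\ccyc_c\carr_c$ does
not depend on $c\in Q_2$. Its Jacobi algebra $A_\qpol$ is that of
\[
W=\sum_{c\in Q_2^+}\frac{c^{\ccyc_c}}{\ccyc_c}
 -\sum_{c\in Q_2^-}\frac{c^{\ccyc_c}}{\ccyc_c}.
\]
\end{definition}

\begin{remark}
In PM we keep the two ends of a loop apart, and likewise the different visits
of a face to a vertex. Identifying them would only weaken the condition.
Attaching a polygon to $Q$ along each face gives a closed orientable surface
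\cite[Section 6]{B}. When all weights are $1$, we call $\qpol$ a \emph{dimer
model} on this surface.
\end{remark}

\section{From the CY-3 property to quiver polyhedra}\label{sectionmain}

\begin{theorem}[Bocklandt]\label{main}
Let $A=\C Q/\cI$ be a connected cancellation algebra, positively graded by
$\carr$. If $A$ is CY-3, then $Q$ underlies a weighted quiver polyhedron
$\qpol$, positively graded by $\carr$, such that $A=A_\qpol$.
\end{theorem}

We need two lemmas, in which $A$ is as in the theorem. The first one contains
our only use of the CY-3 property.

\begin{lemma}\label{relations}
The ideal $\cI$ is generated by nonzero homogeneous elements $r_a$,
$a\in Q_1$, with the following properties.
\begin{itemize}
\item[R1] There are morphisms $\ell_i$, $i\in Q_0$, such that the degree $x_a$
of $r_a$ satisfies $ax_a=\ell_{h(a)}$ and $x_aa=\ell_{t(a)}$.
\item[R2] For every vertex $i$ we have
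$\sum_{t(a)=i}r_aa-\sum_{h(a)=i}ar_a\in\m^2\cI$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the homotopy equivalence \eqref{phi} for the minimal resolution. Modulo
$\m$ both complexes have zero differential, so modulo $\m$ the map $\phi$ is
an isomorphism. Hence
\[
\phi(i^*)\equiv[w_i]\bmod\m P_3\qquad\text{and}\qquad
\phi(a^*)\equiv[r_a]\bmod\m P_2,
\]
where the $w_i\in iU_3i$ form a basis of $U_3$ and the $r_a\in t(a)U_2h(a)$
form a basis of $U_2$. In particular the $r_a$ generate $\cI$. The element
$w_i$ spans the graded space $iU_3i$, so it is homogeneous. Let $\ell_i$ be
its degree. Applying $\phi$ to \eqref{dual} and using
$d(\m P_3)\subset\m^2P_2$ we find
\begin{equation}\label{syzygy}
d[w_i]\equiv\sum_{t(a)=i}[r_a]a-\sum_{h(a)=i}a[r_a]\mod\m^2P_2.
\end{equation}
The map $\pi:P_2\to\cI/\cI^2$ kills the left hand side. As
$\cI^2\subset\m^2\cI$, this gives R2.

The space $P_2$ has a basis of homogeneous elements $y[u]z$, where $u$ runs
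through a homogeneous basis of $U_2$ and $y,z$ are morphisms composable with
it. Basis elements of the form $a[u]$ or $[u]a$ do not occur in elements of
$\m^2P_2$. So if $u$ occurs in $r_a$, then by \eqref{syzygy} $a[u]$ occurs in
$d[w_{h(a)}]$ and $[u]a$ occurs in $d[w_{t(a)}]$. The degree $x$ of $u$
therefore satisfies $ax=\ell_{h(a)}$ and $xa=\ell_{t(a)}$. By cancellation
there is only one such $x$, so $r_a$ is homogeneous and R1 holds.
\end{proof}

\begin{lemma}\label{rotate}
If $u,v$ are paths with $ux_av=\ell_i$ in $\cC$, then one of them is the arrow
$a$ and the other is trivial.
\end{lemma}
\begin{proof}
The element $\ell=\sum_j\ell_j$ is central in $A$, because
$\ell b=bx_bb=b\ell$ for every arrow $b$. Therefore
\[
ux_a\cdot vu=\ell u=u\ell=ux_a\cdot a.
\]
Cancellation gives $vu=a$ in $\cC$, and an arrow is the only path of its
degree.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
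The ideal $\cI$ is spanned by the homogeneous elements $ur_av$ with $u,v$
paths, and $\m^2\cI$ is spanned by those with $|u|+|v|\ge2$. By lemma
\ref{rotate} we get
\begin{equation}\label{Il}
\cI_{\ell_i}=\Span\big(\{ar_a:h(a)=i\}\cup\{r_aa:t(a)=i\}\big)
\end{equation}
and $(\m^2\cI)_{\ell_i}=0$. The expression in R2 has degree $\ell_i$, so it
vanishes and
\begin{equation}\label{cyclic}
\sum_aar_a=\sum_ar_aa\qquad\text{in }\C Q.
\end{equation}

If $ux_av=x_b$, then $(bu)x_av=\ell_{h(b)}$, and lemma \ref{rotate} shows that
$a=b$ and that $u,v$ are trivial. Hence $\cI_{x_b}=\C r_b$, and by \eqref{Ix}
there are exactly two paths of degree $x_b$. We name them $p_b^+$ and $p_b^-$
in such a way that
\[
r_b=\lambda_b(p_b^+-p_b^-)\qquad\text{with }\arg\lambda_b\in[0,\pi).
\]
Each side of \eqref{cyclic} is now a combination of $2\#Q_1$ distinct paths.
Sorting them according to whether the argument of their coefficient lies in
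$[0,\pi)$ or in $[\pi,2\pi)$, we obtain two disjoint sets of cyclic paths
\[
\Omega^\pm:=\{ap_a^\pm:a\in Q_1\}=\{p_a^\pm a:a\in Q_1\}.
\]
The equality says that both sets are closed under rotation.

Let $Q_2^\pm$ consist of the primitive cycles $c$ that have a power
$c^{\ccyc_c}$ in $\Omega^\pm$. By R1 and the connectedness of $Q$, all
$\ell_i$ have the same charge, and $\ccyc_c\carr_c$ equals this charge. So
$\ccyc_c$ is determined by $c$, the sets $Q_2^+$ and $Q_2^-$ are disjoint, and
$\carr$ is a grading. We have $\ccyc_c|c|>2$ because $r_a\in\cJ^2$. Every
arrow lies on a cycle, so $Q$ is strongly connected. As $c^{\ccyc_c}$ has
exactly $|c|$ distinct rotations, the paths in $\Omega^\pm$ correspond
bijectively to the corners of the faces in $Q_2^\pm$: a path marks the corner
between its last and its first arrow.
\begin{itemize}
\item[PO] Each arrow $a$ is the first arrow of exactly one path in
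$\Omega^\pm$, namely $ap_a^\pm$.
\item[PM] The head of $a$ is incident with the two corners $ap_a^\pm$, and its
tail with the two corners $p_a^\pm a$. Take a component of the incidence graph
at $i$, and consider the linear form on $\C Q$ that adds up the coefficients
of the corners in this component. It kills every $ar_a$ and $r_aa$, so by
\eqref{Il} it kills $\cI_{\ell_i}$. By \eqref{Ix} this space contains the
difference of any two corners at $i$, so the component contains them all.
\end{itemize}
Thus $\qpol$ is a positively graded weighted quiver polyhedron. Its
superpotential satisfies $\partial_aW=p_a^+-p_a^-=\lambda_a^{-1}r_a$, and
therefore $A_\qpol=A$.
\end{proof}

\begin{remark}
If a path $ap$ has degree $\ell_{h(a)}$, then $p$ has degree $x_a$. So
$\Omega^+\cup\Omega^-$ is the set of \emph{all} factorizations of the $\ell_i$
into arrows. Note also that we only cancelled on the left, so one half of the
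cancellation property is enough for the theorem.
\end{remark}

\section{The case of toric orders}\label{toric}

Let $\cG$ be the groupoid with $n$ objects in which every set of morphisms is
$\Z^k$ and composition is addition. Its algebra is $\Mat_n(\C[\Z^k])$. A
positively graded toric order is in particular a connected, positively graded
algebra whose category $\cC$ is a subcategory of $\cG$
\cite[Section 5.1]{B}. This is the only property of toric orders that we need.
It implies cancellation, so theorem \ref{main} applies. As in \cite{B}, we
identify the surface by inverting $\ell$.

\begin{theorem}[{\cite[Theorem 8.7]{B}}]
A positively graded toric order with the CY-3 property is the Jacobi algebra
of a positively graded dimer model on a torus.
\end{theorem}
\begin{proof}
Write $A=A_\qpol$. The morphisms $x\ell^{-m}$ with $x$ in $\cC$ form a
subgroupoid $\hat\cC\subset\cG$, because $a^{-1}=x_a\ell^{-1}$. As $\ell$ is
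central, every functor from $\cC$ to a groupoid extends uniquely to $\hat\cC$.
So $\hat\cC$ is the groupoid generated by $Q$ with the relations
$p_a^+=p_a^-$. Its vertex group $G$ at $i$ lies in $\Z^k$, say $G\cong\Z^s$.
Its algebra $\hat A=A[\ell^{-1}]\cong\Mat_n(\C[G])$ then has global
dimension $s$.

Let $M$ be a nonzero finite dimensional $\hat A$-module, for instance $\C^n$,
and tensor \eqref{phi} with the bimodule $N=M\otimes M^*=\End_\C(M)$. Since
$P_0$ and $P_1$ are finitely generated, the third homology gives
\[
\Tor_3^A(M^*,M)\cong
\Ker\big(\Hom_{A-A}(P_0,N)\to\Hom_{A-A}(P_1,N)\big)=\End_A(M)\neq0.
\]
Tor commutes with central localization, so $\Tor_3^{\hat A}(M^*,M)\ne0$ and
$s\ge3$. Hence $\Gamma=G/\langle\ell_i\rangle$ is an infinite abelian group.

Setting $\ell$ equal to $1$ replaces the relations $p_a^+=p_a^-$ by
$c^{\ccyc_c}=1$ for $c\in Q_2$. The quiver is a deformation retract of the
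surface with one point removed from each face. If the genus is $g$, we get
\[
\Gamma\cong\Big\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\
\gamma_c\ (c\in Q_2)\ \Big|\
\prod_j[\alpha_j,\beta_j]=\prod_c\gamma_c,\ \ \gamma_c^{\ccyc_c}=1\Big\rangle.
\]
If $g=0$, the abelian group $\Gamma$ is generated by finitely many torsion
elements and cannot be infinite. If $g\ge2$, killing all $\beta_j$ and
$\gamma_c$ gives a nonabelian free quotient. So $g=1$.

Now fix a face $c$ and consider the upper unitriangular $3\times3$ matrices
over $\Z/\ccyc_c\Z$. Send $\alpha_1$ and $\beta_1$ to $1+e_{12}$ and
$1+e_{23}$, send $\gamma_c$ to their commutator $1+e_{13}$, and send the other
generators to $1$. This respects the relations. As $\Gamma$ is abelian, the
commutator is trivial, so $\ccyc_c=1$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
For $\C[X,Y,Z]$ we have $\ell=XYZ$. Its six factorizations are the rotations
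of $XYZ$ and $XZY$, and these two triangles form a torus. For the algebra
\[
\C\langle X,Y,Z\rangle/\langle X^2-YZ,\ Y^2-ZX,\ Z^2-XY\rangle
\]
from \cite[Section 9]{B} we have $\ell=X^3$. Its factorizations are
$X^3,Y^3,Z^3$ and the rotations of $XYZ$. They give three faces of weight $3$
and one triangle, which together form a sphere.
\end{example}

\begin{example}
The orientation comes from R2 and cannot be deduced from R1. The algebra
\[
\C\langle X,Y,Z\rangle/\langle X^2-Y^2,\ XZ-ZX,\ YZ-ZY\rangle
\]
is a polynomial ring over a quantum plane. It is therefore an Artin-Schelter
regular domain of dimension $3$, and in particular a cancellation algebra.
Property R1 holds with $\ell=X^2Z$. The factorizations of $\ell$ are the
rotations of $XXZ$ and $YYZ$, and these two triangles form a Klein bottle.
Equation \eqref{cyclic} fails for every scaling of the relations, because
$XXZ$ and its rotation $XZX$ have opposite coefficients in $X(XZ-ZX)$.
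\end{example}

\begin{example}
Our equality $\cI_{x_b}=\C r_b$ implies that $\m\cI$ vanishes in the degree of
$r_b$. This vanishing is also used in the proof of \cite[Lemma 7.2]{B}, where
it is attributed to the minimality of $r_b$. Minimality alone is not enough.
The domain $\C[X,Y,Z]/\langle Z^2-X^2Y\rangle$ is a cancellation algebra,
positively graded by the charges $3,4,5$. The relation $Z^2-X^2Y$ is minimal
because $\m\cI\subset\cJ^3$, but it has the same degree as
$X(XY-YX)\in\m\cI$. For CY-3 algebras, lemma \ref{rotate} rules this out.
\end{example}

\end{document}
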